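\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\Sep}{\mathcal S}
\newcommand{\W}{\mathcal W}
\newcommand{\NTA}{\textsc{nta}}
\newcommand{\NTAe}{\textsc{nta}$^{\varepsilon}$}
\newcommand{\DTA}{\textsc{dta}}
\newcommand{\MITL}{\textsc{mitl}}
\newcommand{\WMSO}{\textsc{wmso}}
\newcommand{\post}{\mathsf{post}}
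\newcommand{\fr}{\mathsf{fract}}
\newcommand{\blur}[2]{\langle #1\rangle_{#2}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\U}{\mathbin{\mathsf U}}
\newcommand{\Si}{\mathbin{\mathsf S}}
\newcommand{\para}[1]{\paragraph*{#1.}}

\title{Fading memory and deterministic separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The deterministic separability problem asks whether some deterministic timed automaton accepts every word of one given timed language and no word of another.
It is known to be decidable when the number of clocks of the separator is fixed in advance.
We decide it with no bound on clocks, constants or locations for a class of specifications that contains metric interval temporal logic (\MITL) with past operators and event-clock automata.
In particular, it is decidable whether an \MITL{} formula is equivalent to a deterministic timed automaton.

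The result rests on two theorems.
First, over a bounded interval of time the problem is decidable for all nondeterministic timed automata, even with epsilon transitions.
Second, if the timing memory of the two specifications fades, then they are separable as soon as they are separable over one bounded interval, whose length can be computed.
We do not settle the problem for arbitrary timed automata over unbounded time.
\end{abstract}

\section{Introduction}

\para{Separability}
A language $S$ \emph{separates} $L$ from $M$ when it contains $L$ and is disjoint from $M$.
Suppose that $L$ and $M$ describe the correct and the faulty behaviours of a real-time system.
A separator recognised by a deterministic timed automaton (\DTA) \cite{AD94} is then a monitor: it reads each event once, keeps finitely many clocks, and gives the right verdict wherever a verdict is prescribed.

Clemente, Lasota and Piórkowski \cite{CLP20} introduced this problem for nondeterministic timed automata (\NTA).
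They proved it decidable when the number of clocks of the separator is given, and asked what happens when it is not.
The question is raised again in \cite{CLP22,LLPP26}.
Their method cannot answer it, because it reduces separability to timed synthesis, which is undecidable for an unspecified number of clocks \cite{CLP20,LLPP26}.
Asking whether a single \NTA{} language is deterministic is undecidable too \cite{Fin06,Tri06}, already for one clock \cite{CLP22}.
Other game-based constructions of deterministic observers also fix the clocks beforehand \cite{BCD05,BSJK15}.

\para{Real-time specifications}
Timing requirements are commonly written in \MITL{} \cite{AFH96} or as event-clock automata \cite{AFH99}.
Both formalisms can refer to the future, and \MITL{} can define languages that no \DTA{} recognises \cite{MNP05}.
Determinisation is available if one bounds the number of events per time unit \cite{NP10}.
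We make no such assumption.

These formalisms have a feature in common.
They pass finitely many bits of information arbitrarily far along a word, but the influence of an exact timestamp dies out after a bounded time.
We call an automaton \emph{fading} if, on each time window of some fixed length, its starting configurations have only boundedly many different effects (see Section~\ref{sec:prelim}).
Our main result is that separability is decidable for fading specifications, also relative to an arbitrary deterministic model $\D$ of the monitored system.

\begin{theorem}\label{thm:main}
Let $\D$ be a \DTA. Let each of $L$ and $M$ be given by an \MITL{} formula with future and past operators, by an event-clock automaton, or by a fading \NTA.
It is decidable whether some \DTA{} separates $L\cap L(\D)$ from $M\cap L(\D)$.
\end{theorem}

\noindent
Every \NTA{} that resets no clock on a cycle is fading.
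Applying the theorem to a formula and its negation gives the following.

\begin{corollary}\label{cor:mitl}
It is decidable whether the language of an \MITL{} formula is recognised by a \DTA.
\end{corollary}

\para{Bounded time}
Ouaknine, Rabinovich and Worrell \cite{ORW09} showed that language inclusion of timed automata becomes decidable over a bounded time domain.
We prove the same for separability.
Let $L^{<H}$ be the set of words of $L$ whose timestamps are all below $H$.
Such words may still contain arbitrarily many events, so there is no evident bound on the number of clocks that a separator needs.

\begin{theorem}\label{thm:bounded}
Given $H\in\N$ and nondeterministic timed automata $\A,\B$ with epsilon transitions, it is decidable whether some \DTA{} separates $L(\A)^{<H}$ from $L(\B)^{<H}$.
\end{theorem}

\noindent
For fading specifications, the bounded case determines the unbounded one.

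\begin{theorem}\label{thm:horizon}
For $\D,L,M$ as in Theorem~\ref{thm:main} one can compute $H\in\N$ with the following property.
If $(L\cap L(\D))^{<H}$ and $(M\cap L(\D))^{<H}$ are separated by a \DTA, then so are $L\cap L(\D)$ and $M\cap L(\D)$.
\end{theorem}

\noindent
Without the fading hypothesis this fails, already for one-clock automata (Example~\ref{ex:chains}).

\para{Knowledge games}
We describe a separator by what it knows.
Once per time unit it chooses a few timestamps to remember, and the others become uncertain.
For a bounded number of time units, the existence of a uniform bound on the number of remembered timestamps can be expressed in weak cost monadic logic, which is decidable \cite{Col09,VB11}.

The difficulty with unbounded time is that the points remembered now may force more points to be remembered later, and so on forever.
We first show that fading survives forgetting: however the separator blurs a time window, a bounded piece of its initial knowledge accounts for all of its final knowledge.
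The separator cannot tell in advance which piece this will be.
It therefore runs one strategy for each piece, and at the end of the window it discards all but one.
This prevents the number of clocks from growing from one window to the next.

Several ingredients are borrowed.
Cutting a timed word into unit intervals and ordering events by fractional parts is the encoding of \cite{ORW09}.
Invariance under timed automorphisms comes from \cite{BL12,CLP22}, and games over the knowledge of an observer with fixed resources appear in \cite{BCD05,BSJK15,CLP20}.
That a non-punctual modality needs only the first and the last witness in each unit interval is the classical idea behind the decidability of \MITL{} \cite{AFH96,HR04}.

\section{Preliminaries}\label{sec:prelim}

A \emph{timed word} over a finite alphabet $\Sigma$ is a finite sequence $(a_1,t_1)\cdots(a_n,t_n)$ of \emph{events}, with $a_i\in\Sigma$ and real timestamps $0=t_0\le t_1\le\dots\le t_n$.
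Two languages are \emph{separable} if a \DTA{} language separates them.
Two words with the same sequence of letters are \emph{$m$-equivalent} if, for all $0\le i\le j\le n$, their differences $t_j-t_i$ compare in the same way with each of $0,1,\dots,m$.
A language is \emph{local} if it is closed under $m$-equivalence for some $m$.

\para{Timed automata and logic}
We use timed automata as in \cite{AD94,CLP20}, with integer constants.
The classes \NTA{} and \DTA{} have no epsilon transitions, and \NTAe{} allows them.
We assume that \DTA{} are complete, and that input automata have no constraints on clock differences, which is no loss of generality \cite{BDGP98}.
A configuration consists of a location and a clock valuation, where all values above the largest constant are identified.

An \NTA{} is \emph{fading} if there are $\tau,b\in\N$ such that the following holds for every timed word $v$ with timestamps below $\tau$.
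Assign to each configuration $c$ the set of configurations that can be reached at time $\tau$ by starting from $c$ at time $0$ and reading $v$.
Then at most $b$ different sets are assigned.

Formulas of \MITL{} are built from letters by Boolean connectives and the operators $\varphi\U_J\psi$ and $\varphi\Si_J\psi$, where $J$ is an interval with endpoints $l<u$ in $\N\cup\{\infty\}$.
Position $i$ satisfies $\varphi\U_J\psi$ if some $j>i$ with $t_j-t_i\in J$ satisfies $\psi$, and all positions strictly between $i$ and $j$ satisfy $\varphi$.
The operator $\Si_J$ is its mirror image.
The language $L(\varphi)$ consists of the nonempty words whose first position satisfies $\varphi$.
An \emph{event-clock automaton} is a finite automaton whose guards compare with integers the time since the previous occurrence of a letter, or until its next occurrence.

\para{Rounds and automorphisms}
Let $\I=[0,1)$. The \emph{phase} of a timestamp is its fractional part.
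A \emph{round} is a timed word with timestamps in $\I$.
A sequence of rounds $w_1,\dots,w_n$ \emph{spells} the timed word obtained by shifting $w_j$ by $j-1$ and concatenating.

An \emph{automorphism} is an increasing bijection of $\I$.
It acts on a timestamp through its phase, and this action preserves all comparisons between differences of timestamps and integers.
It thus maps runs of a timed automaton to runs.
A finite set $S\subseteq\I$ \emph{supports} an object if the object is fixed by every automorphism that fixes $S$ pointwise.
An object is \emph{$k$-supported} if it has a support with at most $k$ elements.
The \emph{cells} of $S$ are the singletons $\{x\}$ with $x\in S\cup\{0\}$ and the maximal intervals of $\I$ that avoid $S\cup\{0\}$.
An automorphism fixing $S$ is the same thing as an independent choice of an increasing bijection of each cell.

A \emph{marked round} is a round together with finitely many finite subsets of $\I$, called marks.
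Its \emph{code} is a word over a finite alphabet.
It lists in increasing order the phase $0$ and all phases that carry an event or a mark.
For each of them it gives the set of marks, followed by the letters occurring at that phase.
A property of marked rounds is \emph{regular} if it says that the code belongs to a regular language.
Regular properties are closed under Boolean operations and under quantification over marks, since removing a mark is a rational transduction of codes.

\para{Round automata}
We treat all our formalisms through one model.
A \emph{round automaton} has a finite set $Q$ of locations and $r$ registers, and its configurations are the elements of $Q\times\I^r$.
The sets of initial and of final configurations are closed under automorphisms.
For each pair of locations $q,q'$, the transition relation $(q,\bar x)\xrightarrow{w}(q',\bar x')$ is a regular property of the round $w$ marked with the components of $\bar x$ and $\bar x'$.
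The automaton \emph{recognises} $L$ if it accepts exactly the sequences of rounds that spell a word of $L$.

Let $\post_v(K)$ be the set of configurations reachable from the set $K$ by reading the sequence of rounds $v$.
A round automaton is \emph{fading}, with parameters $\tau$ and $b$, if for every sequence $v$ of $\tau$ rounds there are at most $b$ different sets of the form $\post_v(\{c\})$.
The property persists when $\tau$ is increased, so the disjoint union of two fading automata is fading.

For a set of configurations $K$, let $\blur KS$ be its closure under the automorphisms fixing $S$.
This is the least superset of $K$ supported by $S$.
Sets of the form $\blur{\{c\}}S$ are called \emph{$S$-orbits}.
The $S$-orbit of $c$ is determined by the location of $c$, the order type of its registers, and the cells of $S$ in which they lie.
Hence the number of $S$-orbits is bounded in terms of $|S|$, and each is supported by at most $2r$ elements of $S$, the endpoints of those cells.

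\begin{lemma}\label{lem:translate}
Each of the following languages is local, and a fading round automaton recognising it can be constructed:
\begin{enumerate}
\item $L(\A)$ for a fading \NTA{} $\A$; this includes every \NTA{} that resets no clock on a cycle;
\item $L(\A)^{<H}$ for an \NTAe{} $\A$ and $H\in\N$;
\item $L(\varphi)$ for an \MITL{} formula $\varphi$;
\item the language of an event-clock automaton.
\end{enumerate}
Moreover, the language of a \DTA{} is local and is recognised by a deterministic and complete round automaton, whose configuration is determined by that of the \DTA.
\end{lemma}

\noindent The proof is in Appendix~\ref{app:translate}.

\section{Knowledge games}\label{sec:games}

From now on we fix round automata $\A$ and $\B$, and a \DTA{} $\D$, which we also view as a round automaton.
Let $\C$ be the disjoint union of $\A$ and $\B$.
We may assume that all these automata have $r$ registers.

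A \emph{position} is a pair $p=(d,K)$, where $d$ is a configuration of $\D$ and $K$ is a set of configurations of $\C$.
The set $K$ contains the configurations that an observer considers possible.
The \emph{initial position} consists of the initial configuration of $\D$ and the set of initial configurations of $\C$.
A position is \emph{bad} if $d$ is final and $K$ contains both a final configuration of $\A$ and a final configuration of $\B$.
For a round $w$ we write $p\cdot w=(d',\post_w(K))$, where $d'$ is the successor of $d$ on $w$.
We write $(d,K)\sqsubseteq(d,K')$ when $K\subseteq K'$.

The \emph{knowledge game with budget $k$} is played by Spoiler and Separator.
At position $p$, Spoiler chooses a round $w$, and Separator chooses a $k$-supported position $p'\sqsupseteq p\cdot w$, from which the game continues.
Separator wants to avoid bad positions.
For $n\in\N\cup\{\omega\}$, a position is \emph{$(k,n)$-safe} if Separator can play $n$ moves from it with budget $k$ so that no position of the play, the first included, is bad.
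It is \emph{$n$-safe} if it is $(k,n)$-safe for some $k$.
These properties are invariant under automorphisms and closed downwards under $\sqsubseteq$.

The next two lemmas solve the game. They are proved in Section~\ref{sec:solving}.

\begin{lemma}\label{lem:finite}
Given $\A,\B,\D$ and $n\in\N$, it is decidable whether the initial position is $n$-safe.
\end{lemma}

\begin{lemma}\label{lem:horizon}
If $\A$ and $\B$ are fading, one can compute $H\in\N$ such that the initial position is $\omega$-safe whenever it is $H$-safe.
\end{lemma}

\section{Deterministic separability}\label{sec:sep}

We start with two examples.
Let the \emph{state} of a \DTA{} after a word be its location together with the times of the last resets of its clocks.
If an automorphism $\pi$ fixes the phases of these times, then the word $u$ and its image $\pi u$ lead to the same state.

\begin{example}[Inseparable \MITL{} formulas]
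Consider words over $\{a,b,e\}$ in which $e$ occurs exactly once, at the end.
Let $\lambda=\mathbf{true}\U_{[0,1]}e$.
For $x\in\{a,b\}$, let $\varphi_x$ say that some position labelled $x$ violates $\lambda$ while the next position satisfies it.
The two formulas exclude each other on these words.
Now let $u$ be a long alternating sequence of $a$'s and $b$'s at distinct times in $(0,1)$.
After $u$, some three consecutive events lie in one cell of the reset phases of a given \DTA.
Choose $y$ between the first two, and let $\pi$ fix the reset phases and move the last two to either side of $y$.
One of the words $u\,(e,1+y)$ and $(\pi u)\,(e,1+y)$ satisfies $\varphi_a$, the other satisfies $\varphi_b$, and the \DTA{} does not distinguish them.
\end{example}

\begin{example}[Memory that does not fade]\label{ex:chains}
Let $\D$ accept the words over $\{a,b,c\}$ with strictly increasing timestamps in which any two letters from $\{a,b\}$ are at least one time unit apart.
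A \emph{chain} is a sequence of two or more events at times $t,t+1,\dots,t+n$, of which the first is labelled $a$ or $b$ and the others $c$.
Let $L_x$ consist of the words whose last event ends a chain that starts with $x$.
Both $L_a$ and $L_b$ are one-clock \NTA{} languages, and they are disjoint within $L(\D)$.

Before time $H$ at most $H$ chains can start, so a \DTA{} with one clock per chain separates the restrictions to $[0,H)$.
Over unbounded time no \DTA{} does.
Given one with $k$ clocks, start one chain in each of $2k+2$ rounds, with increasing phases and alternating letters, and extend all chains in every round.
Two neighbouring chains then lie in one cell of the reset phases, and an automorphism fixing these phases moves the first chain to the phase of the second.
One more letter $c$ at that phase completes the original word and its image to words of opposite languages.
\end{example}

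We now relate separators to the game.
Write $L_\A=L(\A)\cap L(\D)$ and $L_\B=L(\B)\cap L(\D)$.

\begin{lemma}\label{lem:sound}
If $L_\A^{<H}$ and $L_\B^{<H}$ are separable, then the initial position is $H$-safe.
\end{lemma}

\begin{proof}
Let $k$ be the number of clocks in the product of a separator with $\D$.
For a sequence $u$ of $n\le H$ rounds, let $s(u)$ be the state of this product after the word spelled by $u$.
Let $d(u)$ be the configuration of the round automaton $\D$ after $u$; it is determined by $s(u)$ and $n$.
Let $K(u)$ be the set of configurations that $\C$ can reach on some sequence $u'$ of $n$ rounds with $s(u')=s(u)$.
Put $p(u)=(d(u),K(u))$. For the empty sequence this is the initial position.

An automorphism that fixes the at most $k$ phases in $s(u)$ permutes the sequences $u'$ above, so $p(u)$ is $k$-supported.
We have $p(u)\cdot w\sqsubseteq p(uw)$, because $s(u')=s(u)$ implies $s(u'w)=s(uw)$.
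If $p(u)$ were bad, a word of $L_\A^{<H}$ and a word of $L_\B^{<H}$ would lead the separator to the same location.
Thus Separator survives $H$ moves by playing the positions $p(u)$.
\end{proof}

\begin{lemma}\label{lem:complete}
If $L_\A$ and $L_\B$ are local and the initial position is $\omega$-safe, then $L_\A$ and $L_\B$ are separable.
\end{lemma}

\noindent
A strategy of Separator sees a whole round before it chooses what to remember, it may choose phases at which nothing happened, and it may keep a phase forever.
A \DTA{} can do none of these things.
Appendix~\ref{app:implement} removes the three advantages at the cost of more clocks.

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:bounded} and \ref{thm:horizon}]
By Lemma~\ref{lem:translate} the two given languages are local and are recognised by fading round automata $\A,\B$.
For Theorem~\ref{thm:bounded} these are the time-bounded languages, and $\D$ accepts everything.
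Compute $H$ by Lemma~\ref{lem:horizon}, and consider the following statements:
\begin{enumerate}
\item $L_\A$ and $L_\B$ are separable;
\item $L_\A^{<H}$ and $L_\B^{<H}$ are separable;
\item the initial position is $H$-safe;
\item the initial position is $\omega$-safe.
\end{enumerate}
The first trivially implies the second.
Lemmas~\ref{lem:sound}, \ref{lem:horizon} and \ref{lem:complete} close the cycle, so all four are equivalent.
The third is decidable by Lemma~\ref{lem:finite}.
\end{proof}

\noindent
Corollary~\ref{cor:mitl} follows, since a separator of $L(\varphi)$ from $L(\neg\varphi)$ agrees with $L(\varphi)$ on all nonempty words.

\section{Solving the knowledge games}\label{sec:solving}

We prove Lemma~\ref{lem:finite} in Section~\ref{sec:finite}.
Section~\ref{sec:blur} contains the main combinatorial argument, from which we derive Lemma~\ref{lem:horizon} in Section~\ref{sec:horizon}.

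\subsection{Games of bounded duration}\label{sec:finite}

Weak monadic second-order logic (\WMSO) quantifies over elements and finite sets.
\emph{Cost} \WMSO{} adds atomic formulas $|X|\le N$, where $N$ is one fixed numerical variable.
These atoms may occur only positively.
We use Vanden Boom's theorem that boundedness is decidable for this logic over infinite trees, in the special case of a one-letter alphabet.

\begin{theorem}[\cite{VB11}]\label{thm:cost}
Given a sentence $\Phi(N)$ of cost \WMSO, it is decidable whether there is $N\in\N$ such that $\Phi(N)$ holds in the infinite binary tree.
\end{theorem}

\noindent
The same holds for the structure $(\I,<)$.
Indeed, the root of the tree together with its right subtree, in infix order, is a definable dense order with a least and no greatest element.
For each $N$, all such orders satisfy the same sentences, by a back-and-forth argument in which finite sets are added at each step.

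\begin{proof}[Proof of Lemma~\ref{lem:finite}]
Once Separator has chosen a support $S$ for her next position, her best choice of a set of configurations is the least one.
So let $(d_0,K_0)$ be the initial position.
For rounds $w_1,\dots,w_n$ and finite sets $S_1,\dots,S_n$, let $d_j$ be the successor of $d_{j-1}$ on $w_j$, and let
\begin{equation}\label{eq:blur}
K_j=\blur{\post_{w_j}(K_{j-1})}{S_j}.
\end{equation}
The initial position is $(N,n)$-safe if, and only if,
\begin{equation}\label{eq:sentence}
\forall w_1\,\exists S_1\cdots\forall w_n\,\exists S_n\;
\bigwedge_{j=1}^{n}\big(|S_j|\le N\ \wedge\ S_j\text{ supports }d_j\big)\ \wedge\
\bigwedge_{j=0}^{n}(d_j,K_j)\text{ is not bad}.
\end{equation}

We express this in cost \WMSO{} over $(\I,<)$.
Take a morphism into a finite monoid that recognises all the languages of codes used in the transitions of $\C$ and $\D$.
Transitions depend on the word of letters at a given phase only through its image in this monoid.
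A round can therefore be represented by a tuple of disjoint finite sets, one for each image of a nonempty word.
With this representation the transition relations are definable in \WMSO, because regular languages are.

A configuration is a location and an $r$-tuple of first-order variables.
Being initial, being final, being supported by $S_j$, and lying in the same $S_j$-orbit are first-order properties.
Hence $d_j$ and membership in $K_j$ are definable by induction on $j$, and so is badness.
The variable $N$ occurs only in the positive atoms displayed in \eqref{eq:sentence}.
Theorem~\ref{thm:cost} now applies.
\end{proof}

The statement that $\C$ is fading with given parameters $\tau,b$ is likewise a \WMSO{} sentence.
If $\C$ is fading, we can thus find its parameters by trying all pairs.

\subsection{Fading survives forgetting}\label{sec:blur}

Fading is a statement about exact runs on a single word.
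An observer who forgets timestamps must consider runs on many words at once.
We show that a bound still holds, and that it does not depend on how many phases are remembered.

\begin{lemma}\label{lem:blur}
Let $\C$ be fading with parameters $\tau\ge1$ and $b$.
One can compute $b'\in\N$ with the following property.
Let $w_1,\dots,w_\tau$ be rounds, let $S_0\subseteq S_1\subseteq\dots\subseteq S_\tau$ be finite sets, and let $K_0$ be supported by $S_0$.
Define $K_\tau$ by \eqref{eq:blur}.
Then some union $K_0'\subseteq K_0$ of at most $b'$ $S_0$-orbits yields the same set $K_\tau$.
\end{lemma}

\begin{proof}
A \emph{blurred run} from $c_0$ to $e_\tau$ is a sequence of configurations
\[
c_0\xrightarrow{w_1}e_1,\quad c_1\xrightarrow{w_2}e_2,\quad\dots,\quad c_{\tau-1}\xrightarrow{w_\tau}e_\tau,
\]
in which $c_j$ lies in the $S_j$-orbit of $e_j$ for $0<j<\tau$.
Write $c\Rightarrow e$ if there is a blurred run to $e$ from some element of the $S_0$-orbit of $c$.
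The set $K_\tau$ is the $S_\tau$-closure of $\{e\mid c\Rightarrow e\text{ for some }c\in K_0\}$.

Choose blurred runs $\rho^1,\rho^2,\dots$ greedily, for as long as possible, so that $\rho^i$ leads from some $c^i\in K_0$ to some $e^i$, and
\begin{equation}\label{eq:triangle}
c^h\not\Rightarrow e^i\qquad\text{for all }h<i.
\end{equation}
When the process stops, the union of the $S_0$-orbits of the $c^i$ can serve as $K_0'$.
It remains to bound the number of runs chosen.
We show that if there are too many, then $b+1$ of them can be turned into exact runs on a single word.

\emph{Exchanging parts of runs.}
In this proof, a cell is a cell of $S_0$.
A blurred run assigns a phase to each of $2r\tau$ \emph{slots}, which are the registers of its $2\tau$ configurations.
It \emph{touches} the cells in which these phases lie.
A \emph{fragment} in a cell $\gamma$ is a partial assignment of phases from $\gamma$ to slots, subject to one condition for each $0<j<\tau$: the same registers of $e_j$ and of $c_j$ are assigned, and an automorphism fixing $S_j$ maps the former values to the latter.
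Since $S_0\subseteq S_j$, the part of a blurred run that lies in $\gamma$ is a fragment.

Let $\eta$ be a morphism into a finite monoid that recognises all transition languages of $\C$.
The \emph{profile} of a fragment in $\gamma$ consists of
\begin{itemize}
\item the set of assigned slots, and the order type of the assigned registers of $c_0$;
\item for each $j$, the image under $\eta$ of the factor that $\gamma$ contributes to the code of $w_j$ marked with $c_{j-1}$ and $e_j$.
\end{itemize}
Suppose that we replace the part of a blurred run in $\gamma$ by a fragment with the same profile.
The images under $\eta$ of all the codes are unchanged, and the automorphisms relating $e_j$ to $c_j$ can be assembled cell by cell.
We therefore obtain a blurred run again, and its first configuration stays in the same $S_0$-orbit.

The \emph{type} of a blurred run in $\gamma$ consists of the profile of its part in $\gamma$, together with the set of profiles of all fragments in $\gamma$ that agree with that part on the slots of $e_\tau$.
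The number of types has a computable bound $t$ that depends only on $\C$ and $\tau$.

\emph{A sunflower of runs.}
Each $\rho^i$ touches at most $2r\tau$ cells.
By the sunflower lemma \cite{ER60} there is a computable $b'$ such that any $b'$ runs include $b\cdot t^{2r\tau}+1$ runs whose sets of touched cells have the same pairwise intersection $Z$.
Among these, $b+1$ have equal types in each cell of $Z$.
Assume that the greedy process yields $b'$ runs.
Keep only these $b+1$, in their original order, and rename them $\rho^1,\dots,\rho^{b+1}$.

In every cell of $Z$, replace the part of $\rho^i$ by that of $\rho^1$.
We get a blurred run $\tilde\rho^i$ from some $\tilde c^i$ in the $S_0$-orbit of $c^i$ to some $\tilde e^i$.
We claim that
\begin{equation}\label{eq:triangle2}
\tilde c^h\not\Rightarrow\tilde e^i\qquad\text{for all }h<i.
\end{equation}
Suppose that some blurred run leads from the orbit of $\tilde c^h$ to $\tilde e^i$.
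In a cell $\gamma\in Z$, its part agrees with $\rho^1$ on the slots of $e_\tau$.
As $\rho^1$ and $\rho^i$ have the same type in $\gamma$, there is a fragment with the same profile that agrees with $\rho^i$ on those slots.
Making this replacement in every cell of $Z$ gives $c^h\Rightarrow e^i$, which contradicts \eqref{eq:triangle}.

\emph{One word for all runs.}
The runs $\tilde\rho^i$ coincide in the cells of $Z$, and every other cell is touched by at most one of them.
For each $0<j<\tau$ we can therefore assemble, cell by cell, a single automorphism $\theta_j$ that fixes $S_j$ and maps $e_j$ to $c_j$ in all the runs $\tilde\rho^i$ simultaneously.
Let $\pi_\tau$ be the identity, let $\pi_j=\pi_{j+1}\circ\theta_j$, and put
\[
v=(\pi_1w_1,\dots,\pi_\tau w_\tau).
\]
Applying $\pi_j$ to the $j$-th transition of $\tilde\rho^i$, for every $j$, produces an exact run on $v$.
So $\tilde e^i\in\post_v(\{\pi_1\tilde c^i\})$.
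Conversely, applying $\pi_j^{-1}$ to the $j$-th transition of any exact run on $v$ produces a blurred run.
By \eqref{eq:triangle2} we conclude that $\tilde e^i\notin\post_v(\{\pi_1\tilde c^h\})$ for $h<i$.
The $b+1$ sets $\post_v(\{\pi_1\tilde c^i\})$ are thus pairwise different, contrary to the choice of $b$.
\end{proof}

\subsection{From bounded to unbounded duration}\label{sec:horizon}

\begin{proof}[Proof of Lemma~\ref{lem:horizon}]
Let $\tau\ge1$ and $b$ be fading parameters of $\C$, and let $b'\ge2$ be given by Lemma~\ref{lem:blur}.
Put $\ell=2rb'+r$, and call a position \emph{small} if it is $\ell$-supported.
The choice of $\ell$ ensures the following.
\begin{quote}
$(*)$ If $S$ supports $(d,K)$ and $K'\subseteq K$ is a union of at most $b'$ $S$-orbits, then $(d,K')$ is supported by at most $\ell$ elements of $S$.
\end{quote}
Up to automorphism there are finitely many small positions.
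Let $E$ be a computable upper bound on their number, and put $H=E\tau$.
Assume that the initial position is $H$-safe.

\emph{Checkpoints.}
Let $\G_i$ be the set of small positions that are $i\tau$-safe.
These sets are closed under automorphisms and decrease with $i$, so $\G_i=\G_{i+1}$ for some $i\le E$.
Call this set $\G$.
It is finite up to automorphism, so there is one $k$ such that all its members are $(k,(i+1)\tau)$-safe.

A \emph{checkpoint} is a $k$-supported position $p$ such that every small $p'\sqsubseteq p$ belongs to $\G$.
Every $k$-supported $i\tau$-safe position is a checkpoint, because safety is closed downwards.
This has two consequences.
First, the initial position is a checkpoint.
Second, from every $p'\in\G$ Separator has a strategy $\sigma_{p'}$ with budget $k$ that avoids bad positions for $\tau$ moves and then stands at a checkpoint.

We show that, with a larger but fixed budget, Separator can move from any checkpoint to another one in $\tau$ moves without meeting a bad position.
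By repeating this she survives forever.

\emph{Running all candidates.}
Let $p=(d_0,K_0)$ be a checkpoint with a support $S_0$ of size at most $k$.
A \emph{candidate} is a position $p'\sqsubseteq p$ supported by at most $\ell$ elements of $S_0$.
All candidates belong to $\G$.
There is at least one, namely $(d_0,\emptyset)$, and their number has a bound $n_0$ that does not depend on $p$.

As Spoiler plays $w_1,\dots,w_\tau$, Separator simulates $\sigma_{p'}$ on these rounds for every candidate $p'$.
Let $\hat p_j(p')$ be the position of this simulation after $j$ moves, with $\hat p_0(p')=p'$.
Let $S_j$ be the union of $S_{j-1}$ and of one support of size at most $k$ for each $\hat p_j(p')$.
Then $|S_j|\le k+\tau kn_0$.
Define $d_j$ as the successor of $d_{j-1}$, and $K_j$ by \eqref{eq:blur}.
The position $(d_j,K_j)$ is supported by $S_j$, and Separator plays it in move $j$ for $j<\tau$.

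For a candidate $p'=(d_0,K_0')$, let $K_j'$ be obtained from $K'_0$ by \eqref{eq:blur} with the same sets $S_j$.
Since $S_j$ supports $\hat p_j(p')$, induction on $j$ gives
\begin{equation}\label{eq:dominate}
(d_j,K'_j)\sqsubseteq\hat p_j(p').
\end{equation}

No position $(d_j,K_j)$ is bad.
Indeed, the operation \eqref{eq:blur} distributes over unions, so two final configurations in $K_j$ arise from at most two $S_0$-orbits in $K_0$.
By $(*)$ these orbits form a candidate $p'$.
If $(d_j,K_j)$ were bad, then by \eqref{eq:dominate} so would be $\hat p_j(p')$, contrary to the choice of $\sigma_{p'}$.

\emph{Discarding all but one.}
By Lemma~\ref{lem:blur} and $(*)$, some candidate $p'$ satisfies $K'_\tau=K_\tau$.
By \eqref{eq:dominate} we have $(d_\tau,K_\tau)\sqsubseteq\hat p_\tau(p')$.
In move $\tau$ Separator may therefore play $\hat p_\tau(p')$, which is a checkpoint.
The initial position is thus $(k+\tau kn_0,\omega)$-safe.
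\end{proof}

\section{Future work}

Our method says nothing about automata that can pass a timestamp along an unbounded chain of resets, as in Example~\ref{ex:chains}, unless the chain is followed deterministically by $\D$.
In particular it does not cover all one-clock automata, which are singled out in \cite{LLPP26}.

The decision procedure relies on Theorem~\ref{thm:cost}, and we claim no elementary complexity bound.
It would be useful to know how many clocks a separator of two \MITL{} formulas may need, and whether one can decide that a given \NTA{} is fading.

Finally, the proof of Lemma~\ref{lem:horizon} uses the fact that several strategies of Separator can run side by side.
This is no longer so when she must also produce outputs.
Whether timed synthesis with an unspecified number of clocks is decidable over bounded time is a natural next question.

\appendix

\section{Missing proofs in Section~\ref{sec:prelim}}\label{app:translate}

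We prove Lemma~\ref{lem:translate}.
Automata without epsilon transitions, \MITL{} formulas and event-clock automata only compare differences of timestamps with bounded integers, so their languages are local.
Two $H$-equivalent words, one of which lies below time $H$, are related by an automorphism.
So $L(\A)^{<H}$ is local for every \NTAe{} $\A$.

\subsection{Timed automata}

Let $m$ be the largest constant of a timed automaton.
At an integer time we represent a clock value $y\le m$ by the integer $j=\lceil y\rceil$, stored in the location, and the phase $x=j-y$, stored in a register.
A value above $m$ is represented by a flag, and the register holds $0$.
Configurations that represent no valuation get no transitions.

At phase $z$ of the next round, a clock that has not been reset has value $j-x+z$.
How this compares with integers depends only on $j$ and on the order of $z$ and $x$.
A clock reset during the round has value $0$ or a value in $(0,1)$.
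A finite automaton can thus simulate the timed automaton along the code of the marked round, including any epsilon transitions between the listed phases.
It also checks that the new registers mark the last resets.
A configuration is final if a final location can be reached from it by delays and epsilon transitions.

This round automaton recognises the same language.
It is deterministic and complete, on configurations that represent valuations, if the timed automaton is a \DTA.
It is fading if the timed automaton is a fading \NTA.

Suppose that an \NTA{} with $n$ locations resets no clock on a cycle, and let $\tau=(n+1)(m+1)$.
A run has at most $n$ resetting transitions, so a run of duration $\tau$ contains $m+1$ consecutive rounds without a reset.
After these rounds all clocks exceed $m$.
Hence every such run passes through one of $n\tau$ fixed pairs of an integer time and a configuration.
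The set reached from a starting configuration is determined by the word and by which of these pairs it can reach.
The automaton is therefore fading with $b=2^{n\tau}$.

For $L(\A)^{<H}$ we count rounds in the location.
After $H$ rounds, the only transitions lead from final configurations, on the empty round, to a final sink.
The sink has all registers equal to $0$ and reads only empty rounds.
After $H+1$ rounds the reachable set is either empty or consists of the sink, so this automaton is fading.

\subsection{\MITL{} and event-clock automata}

Let the integer $m$ exceed all finite endpoints in the formula.
Consider a subformula $\theta=\varphi\U_J\psi$, where $J$ has endpoints $l<u$.
A \emph{witness} in a round is a position that satisfies $\psi$ and is such that all earlier positions of that round satisfy $\varphi$.
The \emph{$\theta$-data} of round $n$ consist of:
\begin{itemize}
\item a bit $f_n$, telling whether $\varphi$ holds throughout the round;
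\item a bit $g_n$, telling whether the round has a witness;
\item the phases of its first and last witness, or $0$ if there is none;
\item the bit $o_n=g_n\vee(f_n\wedge o_{n+1})$, which is false beyond the end of the word.
\end{itemize}

Take a position of phase $x$ in round $n$.
Whether $\theta$ is satisfied there thanks to a position of the same round is a regular property, given the truth values of $\varphi$ and $\psi$ in that round.
Otherwise $\theta$ requires, for some $\delta\ge1$, that $\varphi$ hold in the rest of round $n$ and in the next $\delta-1$ rounds, and that round $n+\delta$ have a witness of some phase $y$ with $\delta+y-x\in J$.
This last condition is false for $\delta<l$ and for $\delta>u$, and true for $l<\delta<u$.
It is a lower bound on $y$ for $\delta=l$ and an upper bound on $y$ for $\delta=u$.
Here we use $l<u$.
So it suffices to try the first and the last witness.
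The cases $\delta\ge m$ can arise only for $u=\infty$, and they are all covered by the bit $o_{n+m}$.

Consequently, the truth values of $\theta$ in round $n$ are determined, in a regular way, by those of $\varphi$ and $\psi$ in round $n$ and by the $\theta$-data of rounds $n+1,\dots,n+m$.
For subformulas $\varphi\Si_J\psi$ we use the mirror-image data of rounds $n-m,\dots,n-1$.

Before reading round $n$, the round automaton stores the data of rounds $n,\dots,n+m-1$ for each future subformula, and of rounds $n-m,\dots,n-1$ for each past subformula.
Bits are kept in the location and phases in registers.
On reading round $n$, it guesses the future data of round $n+m$ and evaluates all subformulas in round $n$ bottom-up.
It then checks the future data of round $n$ and computes its past data.
Initially the past data are those of a word without events, and in a final configuration the future data are such.
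The location also records whether a first position has been seen and whether it satisfied the whole formula; both are required for acceptance.
By induction on subformulas, all data in an accepting run are correct.
Conversely, the correct data form an accepting run on every word of the language.

To see that this automaton is fading, let $h$ be the temporal depth of the formula and let $\tau=2(h+1)m$.
Fix $\tau$ rounds, and consider the runs on them that start in arbitrary configurations and follow a fixed sequence of locations.
By induction on $i$, all these runs compute the same truth values for subformulas of depth at most $i$ in every round $n$ with $im<n\le\tau-im$.
Indeed, the values in round $n$ depend only on the bits, which are fixed, and on the values of shallower subformulas in rounds at distance at most $m$.
After $\tau/2$ rounds the registers hold data of rounds $hm+1,\dots,\tau-hm$, so all these runs are in the same configuration.
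Over all sequences of locations, at most $|Q|^{\tau+1}$ configurations occur in the middle of a run on the given rounds.
Each set $\post_v(\{c\})$ is determined by which of them can be reached from $c$, so we can take $b=2^{|Q|^{\tau+1}}$.

For an event-clock automaton the construction is the same, with $h=1$.
The data of a round tell, for each letter, whether it occurs in the round, the phases of its first and last occurrence, and whether it occurs in some earlier or some later round.
The location also stores the current location of the event-clock automaton.
\qed

\section{Missing proofs in Section~\ref{sec:sep}}\label{app:implement}

We prove Lemma~\ref{lem:complete} through an intermediate model.
A \emph{phase automaton} is a deterministic automaton with finite control and finitely many registers.
It reads a timed word event by event, and between events it receives a symbol $\#$ for each round that ends.
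It can store the phase of the current event, copy registers, and compare the current phase, the registers and $0$ with each other.
It accepts according to its control state after the last event.

\subsection{From strategies to phase automata}

\begin{lemma}\label{lem:phase}
If the initial position is $\omega$-safe, then a phase automaton separates $L_\A$ from $L_\B$.
\end{lemma}

\begin{proof}
Let $\W$ be the set of $(k,\omega)$-safe positions, for a $k$ such that $\W$ contains the initial position.

\emph{Only observed phases are needed.}
Let $p\in\W$ be supported by $S$, and let $w$ be a round.
Let $P$ consist of $0$, the elements of $S$, and the phases of $w$, so that $P$ supports $p\cdot w$.
We claim that some $p'\in\W$ with $p'\sqsupseteq p\cdot w$ is supported by at most $2k$ elements of $P$.

Take $\hat p\in\W$ with $\hat p\sqsupseteq p\cdot w$ and with a support $T$ of size at most $k$.
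Call an open cell of $P$ \emph{used} if it meets $T$.
Let $S'$ consist of $T\cap P$ and of the endpoints, other than $1$, of the used cells.
Then $|S'|\le2k$.
An automorphism $\pi$ that fixes $S'$ maps each used cell onto itself.
So $\pi=\pi''\circ\pi'$, where $\pi'$ is the identity outside the used cells and $\pi''$ is the identity inside them.
Now $\pi'$ fixes $P$ and $\pi''$ fixes $T$, whence
\[
\pi(p\cdot w)=\pi''(p\cdot w)\sqsubseteq\pi''(\hat p)=\hat p .
\]
The closure $p'$ of $p\cdot w$ under all such $\pi$ is thus a position below $\hat p$.
It belongs to $\W$ and is supported by $S'$, which proves the claim.

\emph{The choice can be made online.}
At the beginning of each round the phase automaton holds a set $S$ of at most $2k$ phases and a position $p\in\W$ supported by $S$.
Relative to $S$ there are boundedly many such positions, so $p$ can be kept in the control.
It must find $S'$ and $p'$ as in the claim.
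For fixed descriptions of $p$ relative to $S$ and of $p'$ relative to $S'$, the condition $p\cdot w\sqsubseteq p'$ is a regular property of $w$ marked with $S$ and $S'$.
Take a deterministic finite automaton for each of these finitely many properties with $p'\in\W$, and let its state also count the elements of $S'$.

The phase automaton produces the code of $w$ marked with $S$ as the events arrive.
It simulates the finite automata for all ways of choosing $S'\subseteq P$.
For each state that they can currently reach, it stores the at most $2k$ phases of just one choice that reaches it.
When the round ends, the claim guarantees that some stored choice is accepting, and the first such choice gives $S'$ and $p'$.

The phase automaton accepts if ending the current round would give a position $(d,K)$ in which $d$ is final and $K$ contains a final configuration of $\A$.
By induction, $d$ is the true configuration of $\D$, and $K$ contains all configurations that $\C$ can reach on the input.
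So every word of $L_\A$ is accepted.
No word of $L_\B$ is, since $\W$ contains no bad position.
\end{proof}

\subsection{From phase automata to timed automata}

Lemma~\ref{lem:complete} follows from Lemma~\ref{lem:phase} and the next lemma, applied to an $m$ for which both $L_\A$ and $L_\B$ are closed under $m$-equivalence.

\begin{lemma}
For every phase automaton $\PP$ and every $m\ge1$ there is a \DTA{} $\Sep$ with the following property.
Each timed word $w$ has an $m$-equivalent word $w'$ such that $\Sep$ accepts $w$ if, and only if, $\PP$ accepts $w'$.
\end{lemma}

\begin{proof}
Let $w$ have timestamps $t_1,\dots,t_n$, and regard $t_0=0$ as an additional event.
Split the events into consecutive \emph{blocks}, where a block consists of its first event and all later events at most $m$ time units after it.
A \emph{stretching} is an increasing bijection $g$ of $\R$ with $g(t+1)=g(t)+1$.
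Stretchings preserve comparisons between differences and integers.

\emph{The word $w'$.}
We define new timestamps $t_i'$ block by block, so that on each block they are given by a stretching.
On the first block, $t'_i=t_i$.
Let $B$ be a later block, with first event $f$.
If $t_f-t_{f-1}\le m$, the \emph{references} of $B$ are the events of the previous block.
Otherwise we say that the delay is \emph{long}; we then put $t'_f=t'_{f-1}+m+1$ and make $f$ the only reference.

In both cases some stretching $g$ maps $t_a$ to $t'_a$ for all references $a$.
The new phases of the references cut the circle $\R/\Z$ into open arcs.
We choose $g$ so that, inside each arc, the phases of the $g(t_i)$ with $i\in B$ come before the new phases of all events of earlier blocks.
We put $t'_i=g(t_i)$ for $i\in B$.

The resulting word $w'$ is $m$-equivalent to $w$.
Two events in one block, or in consecutive blocks without a long delay, are moved by the same stretching.
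Any other two events are more than $m$ apart in both words.

\emph{Anchors.}
Let $j$ be an event of a block earlier than $B$.
Its \emph{anchor} is a reference $a$ of $B$ that minimises $\fr(t'_a-t'_j)$.
Consider the arc from the new phase of $j$, inclusive, to that of $a$, exclusive; it is empty if the two phases agree.
By construction, it contains the new phase of no reference and of no event of $B$.
So if $i$ is a reference or belongs to $B$, then
\begin{equation}\label{eq:anchor}
\floor{t'_i-t'_j}=\floor{t_i-t_a}+\floor{t'_a-t'_j},
\end{equation}
and $t'_i-t'_j$ is an integer exactly when both $t_i-t_a$ and $t'_a-t'_j$ are.
Note that $|t_i-t_a|\le3m$.

\emph{The simulation.}
The automaton $\Sep$ simulates $\PP$ on $w'$.
Call an event \emph{stored} if it is event $0$ or its new phase is held in a register.
The location of $\Sep$ contains the control state of $\PP$, and the order of the new phases of the stored events and of the previous event.
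Clocks measure the time since the previous event, since the first event of the current block, since each stored event of the current block, and since the anchor of each older stored event.
The location also records the integer parts that these clocks had at the previous event.
Clocks are drawn from a fixed pool and addressed through the location, so they never have to be copied.

Suppose that event $i$ arrives after a delay that is not long.
For each stored event $j$, the automaton determines the increment $\floor{t'_i-t'_j}-\floor{t'_{i-1}-t'_j}$ and whether $t'_i-t'_j$ is an integer.
It reads them from the clock of $j$ if $j$ is in the block of $i$, and otherwise from the clock of the anchor, using \eqref{eq:anchor}.
The increment for $j=0$ is the number of symbols $\#$ to be fed to $\PP$, which is at most $m+1$.
The identity
\[
\floor{t-s}=\floor t-\floor s-[\,\fr(t)<\fr(s)\,],
\]
where the bracket is $1$ or $0$, then gives the order between the new phase of $i$ and every stored phase.
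After a long delay there are $m+1$ symbols $\#$, and the new phase equals that of the previous event.
In both cases $\Sep$ has all the information that $\PP$ needs for its next step.

It remains to have clocks for the anchors when a new block begins.
For each stored event $j$, the automaton keeps the event $a$ of the current block that minimises $\fr(t'_a-t'_j)$ so far.
This takes one more clock per stored event.
It is maintained by comparing phases, with $a$ treated like a stored event of the current block.
When the block ends, these events become the anchors.
After a long delay, the first event of the new block is the anchor of every stored event.
\end{proof}

\end{document}
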